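# Certifying a Diagnostic Test Against an Imperfect Reference: An Exact and Efficient Test of Dilation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Obradović and Ziegler (2026) test whether a diagnostic test is dilation-inducing by maximizing a multinomial tail probability over nuisance parameters. We show that no maximization is needed. A single Dirichlet probability, equal to an explicit average of Fisher's exact $p$-values, is valid at every sample size and without a support condition. The same construction gives exact tests and confidence bounds for post-test probabilities and for the value of testing. The dilation test attains the local power envelope and the optimal Bahadur exponent. In finite samples, it needs at most a universal constant times as many observations as any valid competitor. A variant remains exact and locally efficient when the accuracy of the reference test is estimated.

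## 1. Introduction

A new diagnostic test is usually evaluated against a reference test that also makes mistakes. Agreement between the two may then reflect shared errors. If the study cannot distinguish an informative test from an uninformative one, either test result widens the clinician's pre-test probability into a range containing it. This is *dilation* (Seidenfeld and Wasserman, 1993).

Obradović and Ziegler (2026), henceforth OZ, characterize when this occurs. Their main inferential result, Theorem 2, is that a Berger and Boos (1994) $p$-value for the null of dilation is finite-sample valid. It assumes full support and known reference accuracy. The $p$-value is a supremum over a three-dimensional confidence region, bounded by branch-and-bound, and its power is studied by simulation. Their extension to a set of reference accuracies adds a further supremum.

We strengthen this theorem in three ways.

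First, we give a closed-form $p$-value with no nuisance maximization and no support condition. Add one observation to each cell in which the two tests disagree, and compute the probability of the null under the resulting Dirichlet distribution. Theorem 1 shows that this is valid for dilation, and for every linear performance standard that no uninformative test meets.

Second, Theorem 2 shows that the dilation test is optimal locally, in large deviations, and in finite-sample complexity up to a constant. Each comparison is with all valid tests.

Third, Theorem 3 replaces known reference accuracy by a finite validation sample, while retaining exactness and local efficiency.

The paper builds on two literatures. The identification bounds we use are due to Obradović (2022), and the link to dilation is due to OZ. The form of our $p$-value comes from the literature on confidence distributions. Altham (1969) showed that Fisher's exact $p$-value is a posterior probability. Fay, Proschan and Brittain (2015) proposed combining Beta confidence distributions by "melding" and conjectured that the result is valid. Vlassis and Thomas (2026) proved the conjecture of Gaffke (2005) that a Dirichlet probability is a valid $p$-value for a mean, and Ming et al. (2026) proved its asymptotic efficiency.

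The Vlassis–Thomas theorem concerns half-spaces and does not cover our null, whose boundary is a saddle. We borrow their strategy of dominating the sampling distribution by a measure on a chain, using weights ordered by likelihood ratios. The new ingredients are a lattice identity that produces such chains for dependent multinomial counts, and a supporting inequality that reduces our nonlinear null to a tractable one.

Section 2 gives the setting and Section 3 the hypotheses. Section 4 contains the main results, and Section 5 revisits the chest CT data. All proofs are in the Appendix.

## 2. Setting

Let $y,t,r\in\{0,1\}$ be the health status, the index test and the reference test. Write
$$\theta_j=P(t=j\mid y=j),\qquad s_j=P(r=j\mid y=j),\qquad p_{jk}=P(t=j,r=k).$$
We maintain the first three assumptions of OZ.

**Assumption 1.** The counts $N=(N_{00},N_{01},N_{10},N_{11})$ are $\operatorname{Multinomial}(n;p)$, with $n\ge1$.

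**Assumption 2.** The pair $s=(s_0,s_1)$ is known, and $s_0+s_1>1$.

**Assumption 3.** The prevalence $\varpi:=P(y=1)$ lies in $(0,1)$.

Section 4.2 drops the knowledge of $s$. We do not assume full support, and we do not restrict the dependence between $t$ and $r$ given $y$. Define
$$a=1-s_0,\qquad b=1-s_1,\qquad \lambda=1-a-b,$$
$$\mu_1=p_{11}-a,\qquad \mu_0=p_{00}-b,\qquad g(p)=\mu_1\mu_0-p_{01}p_{10}.$$
Then $\mu_1+p_{01}=\lambda\varpi$ and $\mu_0+p_{10}=\lambda(1-\varpi)$.

The identified set $\Theta_P(s)$ collects the values of $\theta=(\theta_0,\theta_1)$ generated by laws of $(t,r,y)$ consistent with $p$ and $s$. We use two results of OZ.

* By their Proposition 2, $t$ is dilation-inducing if and only if $\Theta_P(s)$ contains a point with $\theta_0+\theta_1=1$ and a point with $\theta_0+\theta_1\ne1$.
* By their Proposition 3, if $p$ has full support and $s\ne(1,1)$, dilation is equivalent to $g_L\ge0$ and $g_U\ge0$. In our notation, their gaps satisfy $g_U=-g/\lambda$ and $g_L+g_U=b\varpi+a(1-\varpi)$.

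Let $\mathcal P_{0,s}$ denote their null, the set of dilation-inducing $p$ with full support.

## 3. When Does a Study Certify a Test?

**Definition 1.** A *performance standard* is a set
$$K=\{\theta\in[0,1]^2:\ w_1(1-\theta_1)+w_0(1-\theta_0)<\tau\},$$
where $w_0,w_1>0$ and $\tau\le\min\{w_0,w_1\}$.

The condition on $\tau$ says that no uninformative test meets the standard. The basic example is $K_0=\{\theta_0+\theta_1>1\}$, and a dilation-inducing test has $\Theta_P(s)\not\subseteq K_0$. Other examples include the following.

* Youden's index $\theta_0+\theta_1-1$ exceeds $J\ge0$. Take $w_0=w_1=1$ and $\tau=1-J$.
* A positive result multiplies the odds of illness by more than $\ell\ge1$. Take $(w_1,w_0,\tau)=(1,\ell,1)$. Taking $(\ell,1,1)$ says that a negative result divides the odds by more than $\ell$.
* Testing at cost $c\geq 0$ and treating the positives beats both treating everyone and treating no one. Let $w_1$ and $w_0$ be the utility losses from a missed case and a needless treatment, weighted by the pre-test probabilities. Take $\tau=\min\{w_0,w_1\}-c$.

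Put
$$u_1=\frac{\mu_1}{\mu_1+p_{01}},\qquad u_0=\frac{\mu_0}{\mu_0+p_{10}},\qquad \tau'=\frac{\tau-w_1b-w_0a}{\lambda}\le\min\{w_0,w_1\},$$
and define a subset of the simplex by
$$A_K=\{p:\ \mu_0>0,\ \mu_1>0,\ w_1(1-u_1)+w_0(1-u_0)<\tau'\}.$$
For $K_0$ this is $A:=\{p:\mu_0>0,\ \mu_1>0,\ g(p)>0\}$.

**Proposition 1.** *Under Assumptions 2 and 3, $\Theta_P(s)\subseteq K$ if and only if $p\in A_K$.*

## 4. Statistical Inference

Given the data, let
$$D=(D_{00},D_{01},D_{10},D_{11})\sim\operatorname{Dirichlet}(N_{00},\,N_{01}+1,\,N_{10}+1,\,N_{11}),$$
where a zero parameter gives a zero coordinate. Define
$$p_K(N):=\Pr(D\notin A_K\mid N).$$

**Theorem 1.** *Maintain Assumptions 1–3. For every $n$, every performance standard $K$, and every $p$ with $\Theta_P(s)\not\subseteq K$,*
$$P_p\{p_K(N)\le\alpha\}\le\alpha\qquad\text{for all }\alpha\in[0,1].$$
*In particular, whenever $t$ is dilation-inducing, a valid $p$-value is*
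$$p^+(N):=p_{K_0}(N)=\Pr\{(D_{11}-a)_+(D_{00}-b)_+\le D_{01}D_{10}\mid N\}.\tag{1}$$

The examples in Section 3 form nested families. Inverting the tests therefore gives exact one-sided confidence bounds on the worst-case Youden index and post-test probabilities, truncated at their no-information values.

The $p$-value (1) is a finite sum. Let $\operatorname{Fi}^+(N)$ be Fisher's exact $p$-value against positive association. Set it to one if a diagonal entry of the table is nonpositive.

**Proposition 2.** *If $(C_1,C_0,n+1-C_1-C_0)\sim\operatorname{Multinomial}(n+1;a,b,\lambda)$, then*
$$p^+(N)=E\big[\operatorname{Fi}^+(N_{00}-C_0,\ N_{01},\ N_{10},\ N_{11}-C_1)\mid N\big].$$

Thus one deletes the agreements that reference errors could have produced, applies Fisher's test, and averages. For a perfect reference, $p^+$ is Fisher's $p$-value. Also, $p^+$ is nondecreasing in $a$ and $b$. It therefore suffices to know lower bounds on $s_0$ and $s_1$ and to evaluate (1) at those bounds.

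Dilation can also fail because $t$ is negatively informative. Let $p^-$ and $\operatorname{Fi}^-$ denote $p^+$ and $\operatorname{Fi}^+$ computed with $1-t$ in place of $t$.

**Corollary 1.** *For any fixed $\eta\in(0,1/2]$, the following is a valid $p$-value for the null of dilation:*
$$p^\pm:=\min\left\{1,\ \max\Big\{\frac{p^+}{1-\eta},\frac{\operatorname{Fi}^+}{\eta}\Big\},\ \max\Big\{\frac{p^-}{1-\eta},\frac{\operatorname{Fi}^-}{\eta}\Big\}\right\}.$$

### 4.1 Can Another Test Do Better?

Competing tests below need to be valid only on $\mathcal P_{0,s}$. They may be randomized and tailored to the alternative. Let $\Sigma(p)=\operatorname{diag}(p)-pp^\top$, and let $z_\alpha=\Phi^{-1}(1-\alpha)$.

**Theorem 2.** *Maintain Assumptions 1–3, with $s\neq(1,1)$.*

*(i) Local power. Let $p^0$ satisfy $\mu_0,\mu_1>0$ and $g(p^0)=0$. Put $\sigma^2=\nabla g^\top\Sigma\nabla g$, evaluated at $p^0$. Let $p^n=p^0+h/\sqrt n$ lie in the simplex, with $\nabla g^\top h>0$. For $\alpha\in(0,1)$,*
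$$P_{p^n}\{p^+\le\alpha\}\to\Phi(\nabla g^\top h/\sigma-z_\alpha).$$
*No sequence of level-$\alpha$ tests has larger limiting power.*

*(ii) Large deviations. For $p\in A$, almost surely,*
$$-n^{-1}\log p^+\to I(p):=\inf_{p'\in\mathcal P_{0,s}}\operatorname{KL}(p\,\|\,p').$$
*No sequence of valid $p$-values has a larger exponent.*

*(iii) Finite samples. Let $p\in A$ and $0<\delta\le0.05$. Suppose some level-$\delta$ test with $n$ observations has power at least $1-\delta$ at $p$. Then $P_p\{p^+\le\delta\}\ge1-\delta$ at every sample size $n'\ge30n$.*

*Parts (i) and (ii) also hold for $p^\pm$, on both sides of the null, if $\eta=\eta_n\to0$ and $\log(1/\eta_n)=o(n)$.*

The constant in (iii) does not depend on $p$ or $s$, so it covers rare diseases and empty cells. For comparison with (ii), the OZ $p$-value is never below its tuning parameter $\beta_n$. With their choice $\beta_n=0.001$, its exponent is zero.

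### 4.2 Estimated Reference Performance

Suppose now that $s$ is unknown. A validation study applies $r$ to $n_0\geq1$ healthy and $n_1\geq1$ ill subjects. It records error counts $R_0\sim\operatorname{Bin}(n_0,a)$ and $R_1\sim\operatorname{Bin}(n_1,b)$, independent of each other and of $N$. Given the data, draw independently
$$\tilde a\sim\operatorname{Beta}(R_0+1,n_0-R_0),\qquad \tilde b\sim\operatorname{Beta}(R_1+1,n_1-R_1).$$
Let $\bar p(N)$ be the probability in (1) with $(\tilde a,\tilde b)$ in place of $(a,b)$. Set $p^V=1$ if $N_{00}N_{11}=0$, and otherwise
$$p^V:=\max_{\epsilon=\pm1}\ \bar p(N_{00}+\epsilon,\ N_{01},\ N_{10},\ N_{11}-\epsilon).$$

**Theorem 3.** *Maintain Assumptions 1 and 3, and let $s$ be unknown with $s_0+s_1>1$. If $\Theta_P(s)\not\subseteq K_0$, and in particular if $t$ is dilation-inducing, then*
$$P\{p^V\le\alpha\}\le\alpha\qquad\text{for all }n,\ n_0,\ n_1\text{ and }\alpha\in[0,1].$$
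*If $a,b>0$ and $n_j/n\to c_j\in(0,\infty)$, then Theorem 2(i) holds for $p^V$. Here the parameter is $(p,a,b)$, and $\Sigma$ is block diagonal with blocks $\Sigma(p)$, $a(1-a)/c_0$ and $b(1-b)/c_1$.*

Corollary 1 holds with $p^V$ in place of $p^+$, by the same proof.

## 5. Empirical Application: Chest CT

The data of Ai et al. (2020), analyzed by OZ, are $N=(105,21,308,580)$. With $s_0=1$, Proposition 2 is a single sum over $C_0\sim\operatorname{Bin}(1015,1-s_1)$. The conclusions can be checked by hand, using the Chernoff bound for $C_0$ and Hoeffding's (1963) bound for hypergeometric tails.

At $s_1=0.9$, the median of $C_0$ is at least $101$. Hence
$$p^+\ge P(C_0\ge101)\operatorname{Fi}^+(4,21,308,580)>0.45.$$
As in OZ, dilation is not rejected. At $s_1=0.95$,
$$p^+\le P(C_0\ge72)+\operatorname{Fi}^+(34,21,308,580)<0.021.$$
By monotonicity, dilation is rejected at the 5% level under the composite assumption $s_0=1$, $s_1\ge0.95$.

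## 6. Conclusion

Whether a study rules out dilation can be decided by an average of Fisher's tests that is exact and first-order optimal. The same construction certifies clinically relevant standards.

Our optimality results are asymptotic or hold up to a constant. We do not claim higher power than the OZ test at every sample size and alternative. We also leave open whether the one-observation shift in $p^V$ can be removed.

## Appendix: Proofs

Throughout, $\mathcal E$ is a unit exponential variable, and summands are independent. For $W\sim\operatorname{Bin}(T,z)$, write $B_{T,i}(z)=P(W=i)$ and $S_{T,i}(z)=P(W\ge i)$. We use the standard facts that convolution preserves log-concavity and that a log-concave density has a log-concave distribution function. In validity proofs we may assume $\alpha<1$.

### A.1 A lattice lemma

Let $F$ be nondecreasing on the grid $\{-1,\dots,L_1\}\times\{-1,\dots,L_2\}$. An edge $e$ raises one coordinate by one. Let $\delta(e)\ge0$ be the increment of $F$ along it, and let $\operatorname{end}(e)$ be its upper endpoint.

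Each vertex $v=(j,k)\ge0$ is the top corner of a unit square. Two routes lead from $(j-1,k-1)$ to $v$: the *first* through $(j,k-1)$ and the *second* through $(j-1,k)$.

**Lemma A1.** *Give each edge a label $\ell(e)\in[0,1]$. Suppose that in every square both labels on the first route are at least both labels on the second. Define*
$$\operatorname{mass}(v)=\sum_{e\in\text{first route}}\ell(e)\delta(e)-\sum_{e\in\text{second route}}\ell(e)\delta(e).$$
*For every nonincreasing $h\ge0$ on the grid, there is an increasing path from $(-1,-1)$ to $(L_1,L_2)$ such that*
$$\sum_{v\ge0}h(v)\operatorname{mass}(v)\le\sum_{e\in\text{path}}h(\operatorname{end}(e))\,\delta(e).$$

*Proof.* Let $W(v)$ be the larger label on the second route. Both routes have the same total increment, so
$$\operatorname{mass}(v)=\sum_{e\text{ a side of the square}}|\ell(e)-W(v)|\,\delta(e).$$
Put $W=0$ on the squares bordering the grid on the left or above. Put $W=1$ on those bordering it on the right or below.

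For an edge $e$, let $W^-(e)$ be the value on the square to its left or above it, and $W^+(e)$ the value on the other adjacent square. The hypothesis gives $W^-(e)\le\ell(e)\le W^+(e)$. Thus $W$ is nondecreasing to the right and nonincreasing upward.

For $U$ uniform on $(0,1)$, the boundary between $\{W\le U\}$ and $\{W>U\}$ is therefore an increasing path. It contains $e$ with probability $W^+(e)-W^-(e)$. Since $h(v)\le h(\operatorname{end}(e))$ for each side $e$ of the square at $v$,
$$\sum_v h(v)\operatorname{mass}(v)\le\sum_e h(\operatorname{end}(e))\,\delta(e)\,[W^+(e)-W^-(e)].$$
The right side is the expected path sum, so some path attains at least this value. ∎

Below, $\delta(e)$ is the total mass of a measure on a line, and $\ell(e)$ is the fraction of that mass to the right of a fixed point. If the ratio of two edge densities is nondecreasing, the numerator has the weakly larger label.

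### A.2 Chains

A *chain* is a sequence $(X_m,M_m)_{m=0}^L$ of random variables and positive integers. Each $X_m$ has a continuous, positive, log-concave density $f_m$ on $\mathbb R$, and $Ee^{-M_mX_m}=\infty$. Each step $m\geq1$ has one of two types, for some $\gamma=\gamma_m>0$:

* **(C)** $M_{m-1}=M_m+1$ and $X_{m-1}-\mathcal E/M_m\overset d=X_m+\gamma\mathcal E$;
* **(I)** $M_{m-1}=M_m$ and $X_{m-1}\overset d=X_m+\gamma\mathcal E$.

Let $F_m$ be the distribution function of $X_m$. Put $F_{-1}=f_{-1}=0$ and $d_m=F_m-F_{m-1}$.

**Lemma A2.** *We have $d_m>0$, and both $f_{m-1}/d_m$ and $d_m/f_m$ are nondecreasing. Moreover, $M_0d_0\ge f_0$. At a step of type (C), $M_md_m=f_m+\gamma M_mf_{m-1}$. At a step of type (I), $d_m=\gamma f_{m-1}$.*

*Proof.* Let $\tilde f$ be the log-concave density of $X_m+\gamma\mathcal E$. At a step of type (C), convolution with the exponential density gives
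$$d_m=(\gamma+1/M_m)\tilde f,\qquad f_m=\tilde f+\gamma\tilde f',\qquad f_{m-1}=\tilde f-\tilde f'/M_m.$$
At a step of type (I), the same formulas hold without the terms containing $1/M_m$. The claims for $m\ge1$ follow because $\tilde f'/\tilde f$ is nonincreasing.

The ratio $f_0/F_0$ is also nonincreasing. If it exceeded $M_0$ somewhere, then $F_0(x)=O(e^{M'x})$ as $x\to-\infty$ for some $M'>M_0$. This contradicts $Ee^{-M_0X_0}=\infty$. ∎

Fix a positive $p^*$, write $p^*_+=p^*_{00}+p^*_{11}$, and take $\nu_1,\nu_2>0$ with $\nu:=\nu_1+\nu_2\le1$. For $M=n-j-k\ge1$, let $(D_+,D_{01},D_{10})\sim\operatorname{Dirichlet}(M,j+1,k+1)$ and define
$$X_{jk}=\log\frac{D_+}{p_+^*}-\nu_1\log\frac{D_{01}}{p^*_{01}}-\nu_2\log\frac{D_{10}}{p^*_{10}}.$$

**Lemma A3 (discordant counts).** *Let $h(j,k)\ge0$ be nonincreasing and vanish for $j+k\ge n$. There is an increasing path $v_0,\dots,v_L$ in $\{j,k\ge0,\ j+k<n\}$ along which $(X_{jk},n-j-k)$ is a chain with steps of type (C), and*
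$$E_{p^*}h(N_{01},N_{10})\le\sum_m h(v_m)\,d_m(0).$$

*Proof.* **Step 1: every increasing path gives a chain.** The variables $Z_1=D_{01}$ and $Z_2=D_{10}/(1-D_{01})$ are independent Beta variables with parameters at least one. Up to a constant,
$$X_{jk}=[(1-\nu_2)\log(1-Z_1)-\nu_1\log Z_1]+[\log(1-Z_2)-\nu_2\log Z_2].$$
Let $Z\sim\operatorname{Beta}(c,c')$ with $c,c'\ge1$, and let $u,v>0$. The density of $v\log Z-u\log(1-Z)$, at the image of $z$, is proportional to $z^c(1-z)^{c'}/(v(1-z)+uz)$. In terms of the increasing function $\zeta=uz/(v(1-z)+uz)$, its logarithmic derivative is
$$\frac{c(1-\zeta)}v-\frac{c'\zeta}u-\Big(\frac1v-\frac1u\Big)\zeta(1-\zeta).$$
The $\zeta$-derivative of this expression is at most $-1/v-1/u+|1/v-1/u|<0$. So both brackets, and hence $X_{jk}$, have continuous, positive, log-concave densities.

Also $Ee^{-MX_{jk}}=\infty$, since $D_+^{-M}$ is not integrable at $D_+=0$. For $x$ near zero,
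$$Ee^{xX_{jk}}=C(x)\,\frac{\Gamma(M+x)}{\Gamma(M)}\,\frac{\Gamma(j+1-\nu_1x)}{j!}\,\frac{\Gamma(k+1-\nu_2x)}{k!},$$
where $C$ does not depend on $(j,k)$. Hence a step into $(j,k)$ has type (C), with $\gamma=\nu_1/j$ or $\gamma=\nu_2/k$ according to the coordinate raised.

**Step 2: a homogeneous lower bound.** Represent the Dirichlet vector by independent Gamma variables $(G_+,G_1,G_2)$ with shapes $(M,j+1,k+1)$. Put
$$\omega=\frac{\nu_1+(1-\nu)p^*_{01}}{1-(1-\nu)p_+^*}\in(0,1),\qquad V=p_+^*\Big(\frac{G_1}{p^*_{01}}\Big)^{\omega}\Big(\frac{G_2}{p^*_{10}}\Big)^{1-\omega},$$
and let $F^\circ(j,k)=P(G_+\le V)$. The weighted AM–GM inequality gives
$$G_++G_1+G_2\ge(G_+/p_+^*)^{p_+^*}(G_1/p_{01}^*)^{p_{01}^*}(G_2/p_{10}^*)^{p_{10}^*}.$$
Thus $G_+\le V$ implies $X_{jk}\le0$, and $F^\circ(j,k)\le P(X_{jk}\le0)$. By summation by parts, it suffices to prove the lemma with increments of $F^\circ$ in place of $d_m(0)$.

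Extend $F^\circ$ to $\{-1,\dots,n-1\}^2$ by setting it to zero if a coordinate is $-1$, and to one if $j+k\ge n$. It is nondecreasing. Extend $h$ monotonically to this grid.

**Step 3: the edge densities.** For $\xi\in\mathbb R$, let $(\rho_+,\rho_1,\rho_2)(\xi)$ be the probability vector proportional to
$$\big(p_+^*,\ p^*_{01}e^{\xi/\omega},\ p^*_{10}e^{-\xi/(1-\omega)}\big).$$
Let $\Lambda_{jk}(\xi)$ be the multinomial probability of $(M,j,k)$ under this vector. For $M\ge1$, we claim that
$$\begin{aligned}
\omega(1-\omega)[F^\circ(j,k)-F^\circ(j-1,k)]&=(j+\omega M)\int\Lambda_{jk}\rho_2\,d\xi,\\
\omega(1-\omega)[F^\circ(j,k)-F^\circ(j,k-1)]&=(k+(1-\omega)M)\int\Lambda_{jk}\rho_1\,d\xi.
\end{aligned}\tag{2}$$

By symmetry, it suffices to prove the first identity. Let $j>0$, and compute $V$ with $G_1$ of shape $j$. Starting from $F^\circ(j-1,k)$, lowering the shape of $G_+$ from $M+1$ to $M$ adds $E[e^{-V}V^M/M!]$. Raising the shape of $G_1$ to $j+1$ then adds $\omega M/j$ times the same quantity. This uses the identity $E\phi(G')-E\phi(G)=E[G\phi'(G)]/j$ for Gamma variables $G,G'$ of shapes $j,j+1$.

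Substitute $G_1=xp^*_{01}e^{\xi/\omega}$ and $G_2=xp^*_{10}e^{-\xi/(1-\omega)}$, so that $V=xp_+^*$. Integrating out $x$ gives
$$E[e^{-V}V^M/M!]=\frac{j}{\omega(1-\omega)}\int\Lambda_{jk}\rho_2\,d\xi.$$
This proves the identity for $j>0$. The calculation holds for real $j>0$ with $M$ and $k$ fixed. Letting $j\downarrow0$, with dominating function $\rho_+^M$, gives the case $j=0$.

**Step 4: labels and masses.** For $0\le j,k\le n$, let $w(j,k)$ be the fraction of the integral of $\rho_+^{n+1-j-k}\rho_1^j\rho_2^k$ that lies on $\xi>0$. These integrable functions are exponential tilts of a fixed function by $j/\omega-k/(1-\omega)$. So $w$ increases in $j$ and decreases in $k$.

Label the $j$-step into $(j,k)$ by $w(j,k+1)$, and the $k$-step into $(j,k)$ by $w(j+1,k)$. The first route of a square then has labels $w(j,k)$ and $w(j+1,k)$. The second has labels $w(j,k)$ and $w(j,k+1)$. Lemma A1 therefore applies.

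For $M\ge1$, the labels are the fractions of the integrals (2) lying on $\xi>0$. We have
$$\Lambda_{j-1,k}\rho_1=\frac{j\Lambda_{jk}\rho_+}{M+1},\qquad \Lambda_{j,k-1}\rho_2=\frac{k\Lambda_{jk}\rho_+}{M+1}.$$
Hence the first-route densities minus the second-route densities equal
$$\frac{\Lambda_{jk}}{\omega(1-\omega)}\Big[(\omega k-(1-\omega)j)\rho_++(k+(1-\omega)M)\rho_1-(j+\omega M)\rho_2\Big]=-\Lambda_{jk}'.$$
Integrating over $\xi>0$ gives
$$\operatorname{mass}(j,k)=\Lambda_{jk}(0)=P_{p^*}(N_{01}=j,N_{10}=k).$$
Apply Lemma A1 and keep the part of the path with $j,k\ge0$ and $j+k<n$. ∎

**Lemma A4 (concordant counts).** *Take a chain with all $M_m\le n$, and let $z^*\in(0,1)$. Let $\kappa$ be affine, positive and nondecreasing on $[0,1]$, with $\kappa(z^*)=1$. For $0\le i\le M_m$, put*
$$q(m,i)=P\{X_m+\log\kappa(Z)\le0\},\qquad Z\sim\operatorname{Beta}(i,M_m-i).$$
*Let $T_m=M_m-1$ if step $m$ has type (I), and $T_m=M_m$ otherwise. Then*
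$$\sum_m d_m(0)\sum_i B_{T_m,i}(z^*)\,\mathbf 1\{q(m,i)\le\alpha\}\le\alpha.$$

*Proof.* If $\kappa$ is constant, the sum telescopes. Otherwise let $\Delta=\kappa'>0$. In this proof, regard $F_m,f_m,d_m$ as functions of $z$, evaluated at $-\log\kappa(z)$. The quantity $d_m(0)$ in the statement is then $d_m(z^*)$. By Lemma A2, $f_m/f_{m-1}$ is nondecreasing in $z$ for $m\geq1$, and $d_m/f_m$ is nonincreasing in $z$.

**Step 1: the edge measures.** Integration by parts gives
$$q(m,i)=F_m|_{z=1}+\int_0^1\frac{\Delta f_m}{\kappa}S_{M_m-1,i}\,dz.$$
Use this formula for all $0\le i\le n+1$, and put $q(-1,i)=0$. We apply Lemma A1 to $q$ in the coordinates $(m,n-i)$.

The edge $(m,i+1)\to(m,i)$ has density
$$V_{m,i}=\frac{\Delta f_m}{\kappa}B_{M_m-1,i},\qquad V_{-1,i}=0.$$
To the edge $(m-1,i)\to(m,i)$ assign the density
$$H_{m,i}=\frac\Delta\kappa\big(f_mS_{M_m-1,i}-f_{m-1}S_{M_{m-1}-1,i}\big)+(d_mS_{T_m,i})',$$
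where the term containing $f_{-1}$ is zero. Add an atom $d_m|_{z=0}$ at $0$ if $i=0$, and an atom $d_m|_{z=1}$ at $1$ if $i>T_m$. The total mass is then $q(m,i)-q(m-1,i)$.

The density $H_{m,i}$ vanishes if $i=0$ or $i>T_m$. Otherwise write $M=M_m$, and use $d_m'=-\Delta(f_m-f_{m-1})/\kappa$ and $S_{M,i}-S_{M-1,i}=zB_{M-1,i-1}$. This gives
$$H_{m,i}=\begin{cases}B_{M-1,i-1}\,(Md_m-\Delta zf_m/\kappa)&\text{if $m=0$ or the step has type (C)},\\ (M-1)B_{M-2,i-1}\,d_m&\text{if the step has type (I)}.\end{cases}$$
Both expressions are positive, by Lemma A2 and $\Delta z<\kappa$. Thus $q$ is nondecreasing on the grid.

**Step 2: the labels are ordered.** Label each edge by the fraction of its mass in $(z^*,1]$. Give the zero-mass edges $V_{-1,i}$ label $0$. Give the zero-mass edges $V_{m,i}$ with $m\geq0$ and $i\ge M_m$ label $1$.

The square at $(m,i)$ has first route $H_{m,i+1},V_{m,i}$ and second route $V_{m-1,i},H_{m,i}$. If $i\ge M$, both first-route labels equal one. If $i<M$, any edge without a positive density is either on the first route with label one or on the second with label zero. It remains to compare positive densities.

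For $m=0$ or type (C), the four ratios are, up to positive constants,
$$\frac{H_{m,i+1}}{H_{m,i}}\propto\frac z{1-z},\qquad \frac{V_{m,i}}{H_{m,i}}\propto\frac1{(1-z)\big(M\frac{d_m}{f_m}\frac\kappa z-\Delta\big)},$$
$$\frac{V_{m,i}}{V_{m-1,i}}\propto\frac{f_m/f_{m-1}}{1-z},\qquad \frac{H_{m,i+1}}{V_{m-1,i}}\propto\frac{\kappa(0)f_m/f_{m-1}+\gamma M\kappa}{1-z}.$$
The last two arise only for $m\geq1$, and the last uses $Md_m=f_m+\gamma Mf_{m-1}$. Since $\kappa/z$ decreases, all four are nondecreasing.

For type (I), we have $d_m=\gamma f_{m-1}$, so
$$\frac{V_{m,i}}{V_{m-1,i}}=\frac{f_m}{f_{m-1}},\qquad\frac{H_{m,i+1}}{V_{m-1,i}}\propto\frac\kappa{1-z},\qquad\frac{V_{m-1,i}}{H_{m,i}}\propto\frac z\kappa.$$
These are nondecreasing, and the other comparisons follow by transitivity.

**Step 3: the masses.** By definition,
$$H_{m,i+1}+V_{m,i}-V_{m-1,i}-H_{m,i}=-(d_mB_{T_m,i})'.$$
On integrating over $(z^*,1]$, the boundary term at $1$ cancels the difference of the atoms. Thus $\operatorname{mass}(m,i)=d_m(z^*)B_{T_m,i}(z^*)$.

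Apply Lemma A1 with $h=\mathbf 1\{q\le\alpha\}$. The path sum telescopes from zero to the last value of $q$ not exceeding $\alpha$. ∎

**Lemma A5 (a validation sample).** *Take a chain, $a\in(0,1)$ and $\nu_3>0$. For $0\le l<n_0$, put $Y_l=-\nu_3\log(\tilde a_l/a)$, where $\tilde a_l\sim\operatorname{Beta}(l+1,n_0-l)$. Let $h(l,m)\ge0$ be nonincreasing. There is an increasing path $v_0,v_1,\dots$ of pairs $(l,m)$ along which $(X_m+Y_l,M_m)$ is a chain, with increments $d'_i$ satisfying*
$$\sum_{l<n_0}\sum_mB_{n_0,l}(a)\,d_m(0)\,h(l,m)\le\sum_ih(v_i)\,d'_i(0).$$

*Proof.* Each $Y_l$ has a log-concave density, and $Y_{l-1}\overset d=Y_l+(\nu_3/l)\mathcal E$. So every increasing path gives a chain. Steps in $l$ have type (I), and steps in $m$ keep their type.

Apply Lemma A1 to $P(X_m+Y_l\le0)$ in the coordinates $(l,m)$, with value zero when a coordinate is $-1$. Regard $f_m$ and $d_m$ as functions of $z\in(0,1)$, evaluated at $\nu_3\log(z/a)$. The $l$-step into $(l,m)$ has density $\nu_3f_mB_{n_0,l}/z$. The $m$-step has density $n_0d_mB_{n_0-1,l}$.

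Label edges by their fraction of mass on $z>a$. Give label $1$ to the edges along $m=-1$, and label $0$ to those along $l=-1$. Divide the nonzero densities in the square at $(l,m)$ by $d_mz^{l-1}(1-z)^{n_0-l}$. Up to constants, the first route gives the nondecreasing functions $f_{m-1}/d_m$ and $z/(1-z)$. The second gives the nonincreasing functions $1$ and $f_m/d_m$. So the labels are ordered.

The first-route densities minus the second-route densities equal $-(d_mB_{n_0,l})'$. Integration over $(a,1)$ gives the masses on the left side of the claim. ∎

### A.3 Validity

**Proof of Proposition 1.** Every consistent law satisfies
$$\theta_1\ge\frac{p_{11}-a(1-\varpi)}{\varpi}=a+\lambda u_1,\qquad\theta_0\ge\frac{p_{00}-b\varpi}{1-\varpi}=b+\lambda u_0.$$
The point on the right satisfies the inequality defining $K$ exactly when $w_1(1-u_1)+w_0(1-u_0)<\tau'$. Since $u_j\le1$ and $\tau'\le\min\{w_0,w_1\}$, this forces $u_0,u_1>0$, and so is equivalent to $p\in A_K$. This proves sufficiency.

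If $p_{11}\ge a(1-\varpi)$ and $p_{00}\ge b\varpi$, both bounds are attained by letting $t=r$ whenever $r\ne y$. This proves necessity in that case.

If $p_{11}<a(1-\varpi)$, let every subject with $t=r=1$ be healthy, and let $t$ and $y$ be independent given $r=0$. Then
$$\theta_1=bP(t=1\mid r=0)\le s_0P(t=1\mid r=0)\le1-\theta_0,$$
so $\theta\notin K$. The case $p_{00}<b\varpi$ is symmetric. ∎

**Proof of Theorem 1.** Represent $D$ by normalized sums of independent exponential weights, one per observation and one extra in each discordant cell. Moving an observation between cells moves its weight and leaves the total unchanged.

**Step 1: reduction to the boundary.** If $\tau'\le0$, then $p_K=1$. Suppose $\tau'>0$. Moving an observation from cell $01$ to $11$, or from $10$ to $00$, weakly lowers $p_K$. Hence, holding $P(r=1)$ fixed, the rejection probability is nondecreasing in $u_1$ and $u_0$.

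By Proposition 1 and this monotonicity, we may assume $w_1(1-u_1)+w_0(1-u_0)=\tau'$. The rejection probability is a polynomial in $p$, so we may also assume $u_0,u_1\in(0,1)$. Call this distribution $p^*$. Its entries and the numbers $\mu_0^*,\mu_1^*$ are positive.

**Step 2: a supporting inequality.** For any $p$ with $\mu_0,\mu_1>0$, put $x_1=p_{01}/\mu_1$ and $x_0=p_{10}/\mu_0$. Then $p\in A_K$ means
$$(w_1-\tau')x_1+(w_0-\tau')x_0+(w_1+w_0-\tau')x_1x_0<\tau',$$
and equality holds at $p^*$. The coefficients are nonnegative and the last is positive. By weighted AM–GM, the left side is at least $\tau'(x_1/x_1^*)^{e_1}(x_0/x_0^*)^{e_0}$ for some $e_0,e_1>0$ depending only on $p^*$, $s$ and $K$.

Put
$$\psi=\frac{e_1}{e_0+e_1},\qquad\kappa_1=\frac\psi{\mu_1^*},\qquad\kappa_0=\frac{1-\psi}{\mu_0^*},\qquad\chi=\kappa_1a+\kappa_0b.$$
Every $p\in A_K$ then satisfies
$$U(p):=\Big(\frac{p_{01}}{p_{01}^*}\Big)^\psi\Big(\frac{p_{10}}{p_{10}^*}\Big)^{1-\psi}<\Big(\frac{\mu_1}{\mu_1^*}\Big)^\psi\Big(\frac{\mu_0}{\mu_0^*}\Big)^{1-\psi}\le\kappa_1p_{11}+\kappa_0p_{00}-\chi.$$
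Now $U+\chi\ge(1+\chi)U^{1/(1+\chi)}$ and $\kappa_1p^*_{11}+\kappa_0p^*_{00}=1+\chi$. With $\nu_1=\psi/(1+\chi)$ and $\nu_2=(1-\psi)/(1+\chi)$, it follows that
$$p_K(N)\ge q(N):=\Pr\left\{\frac{\kappa_1D_{11}+\kappa_0D_{00}}{\kappa_1p^*_{11}+\kappa_0p^*_{00}}\le\Big(\frac{D_{01}}{p^*_{01}}\Big)^{\nu_1}\Big(\frac{D_{10}}{p^*_{10}}\Big)^{\nu_2}\ \Big|\ N\right\}.$$

**Step 3: $q$ is a valid $p$-value under $p^*$.** By symmetry, assume $\kappa_1\ge\kappa_0$. Put $z^*=p^*_{11}/p^*_+$ and
$$\kappa(z)=\frac{\kappa_1z+\kappa_0(1-z)}{\kappa_1z^*+\kappa_0(1-z^*)}.$$
Let $(N_{01},N_{10},N_{11})=(j,k,i)$ and $M=n-j-k$. If $M=0$, then $q=1$. Otherwise $Z=D_{11}/(D_{00}+D_{11})$ is $\operatorname{Beta}(i,M-i)$ and independent of $X_{jk}$, and
$$q(N)=P\{X_{jk}+\log\kappa(Z)\le0\}.$$

Given $(j,k)$, the count $N_{11}$ is $\operatorname{Bin}(M,z^*)$. Define $h(j,k)=P_{p^*}\{q(N)\le\alpha\mid j,k\}$, and set $h=0$ for $j+k>n$. Moving any concordant observation to a discordant cell weakly raises $q$. Coupling by moving the last concordant observation shows that $h$ is nonincreasing.

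Lemma A3, followed by Lemma A4 with $T_m=M_m$, gives
$$P_{p^*}\{q(N)\le\alpha\}=E_{p^*}h(N_{01},N_{10})\le\sum_md_m(0)h(v_m)\le\alpha.\qquad∎$$

**Proof of Proposition 2.** Realize $D$ by the spacings of $n+1$ uniform points on $[0,1]$, with $D_{11}$ first and $D_{00}$ last. Let $C_1$ and $C_0$ count the points in $[0,a]$ and $[1-b,1]$. Then $D_{11}>a$ and $D_{00}>b$ exactly when $C_1<N_{11}$ and $C_0<N_{00}$. Given such counts,
$$\frac{(D_{00}-b,\,D_{01},\,D_{10},\,D_{11}-a)}{\lambda}\sim\operatorname{Dirichlet}(N_{00}-C_0,\,N_{01}+1,\,N_{10}+1,\,N_{11}-C_1).$$

It remains to treat $a=b=0$, which is Altham's identity. The event in (1) then says that a $\operatorname{Beta}(N_{11},N_{01}+1)$ variable is at most an independent $\operatorname{Beta}(N_{10}+1,N_{00})$ variable. These are order statistics of uniform samples of sizes $N_{11}+N_{01}$ and $N_{10}+N_{00}$. The event occurs exactly when at least $N_{11}$ of the smallest $N_{11}+N_{10}$ pooled points come from the first sample. Its probability is Fisher's hypergeometric tail. ∎

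**Proof of Corollary 1.** Under dilation, Theorem 1 applies to both $t$ and $1-t$. If $p_{11}p_{00}\ge p_{01}p_{10}$, then $\operatorname{Fi}^-$ is also a valid $p$-value. Hence
$$P\{p^\pm\le\alpha\}\le P\{p^+\le(1-\eta)\alpha\}+P\{\operatorname{Fi}^-\le\eta\alpha\}\le\alpha.$$
The other case is symmetric. ∎

### A.4 Power

**Proof of Theorem 2.** A boundary point of $A$ has $\mu_0,\mu_1\ge0$ and $g=0$. So its table $(\mu_0,p_{01},p_{10},\mu_1)/\lambda$ is a product distribution. Strictly positive product tables are dense among these. They give points of $\mathcal P_{0,s}$, because they have $g_U=0$ and $g_L>0$. Thus
$$\partial A\subseteq\overline{\mathcal P_{0,s}},\qquad\mathcal P_{0,s}\subseteq A^c.\tag{3}$$

*(i)* The gradient $\nabla g=(\mu_1,-p_{10},-p_{01},\mu_0)$ is nonconstant, so $\sigma>0$. By the Gamma representation, the conditional law of $\sqrt n(D-N/n)$ converges in probability to $\mathcal N(0,\Sigma)$. The delta method gives
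$$p^+=\Phi(-\sqrt n\,g(N/n)/\sigma)+o_P(1).$$
Under $p^n$, the statistic $\sqrt n\,g(N/n)/\sigma$ converges in law to $\mathcal N(d,1)$, where $d=\nabla g^\top h/\sigma$. This gives the limiting power.

The implicit function theorem gives points
$$\bar p^n=p^n-\frac{d\,\Sigma\nabla g}{\sigma\sqrt n}+O(1/n)$$
in the simplex with $g(\bar p^n)=0$. They lie in $\mathcal P_{0,s}$ for large $n$. The log-likelihood ratio of $p^n$ to $\bar p^n$ converges to $\mathcal N(-d^2/2,d^2)$ under $\bar p^n$, and to $\mathcal N(d^2/2,d^2)$ under $p^n$. By the Neyman–Pearson lemma, no level-$\alpha$ test has limiting power above $\Phi(d-z_\alpha)$.

*(ii)* By convexity along segments from $p$, the minimum of $\operatorname{KL}(p\|\cdot)$ over $A^c$ is attained on $\partial A$. By (3), it equals $I(p)$.

Eventually $N_{00},N_{11}\ge1$. Put $\tilde p=(N_{00}-1,N_{01},N_{10},N_{11}-1)/(n-2)$. The density of $D$ at $x$ is at most $(n+1)^3e^{-(n-2)\operatorname{KL}(\tilde p\|x)}$. Since $\tilde p\to p$, compactness and joint lower semicontinuity of $\operatorname{KL}$ give $\liminf-n^{-1}\log p^+\ge I(p)$.

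The converse is the classical argument (Raghavachari, 1970). Let $\mathsf p_n$ be any valid $p$-values. Fix $p'\in\mathcal P_{0,s}$ and $\epsilon>0$, and put $k=\operatorname{KL}(p\|p')$. Let $\mathsf L_n$ be the likelihood ratio of $p$ to $p'$. A change of measure gives
$$P_p\{\mathsf p_n\le e^{-n(k+2\epsilon)},\ \mathsf L_n\le e^{n(k+\epsilon)}\}\le e^{-n\epsilon}.$$
The Borel–Cantelli lemma and the strong law give $\limsup-n^{-1}\log\mathsf p_n\le k$ almost surely. Take the infimum over $p'$.

*(iii)* Let
$$1-H=\max_{p'\notin A}\sum_j\sqrt{p_jp_j'},$$
where $j$ runs over the four cells. The uniform table is not in $A$, so $H\le1/2$ and $1-H\ge4^{-H}$. By concavity, the maximum is attained on $\partial A$. By (3) and continuity, the competing test has level $\delta$ at the maximizer.

Applying a test cannot decrease Hellinger affinity, so $(1-H)^n\le2\sqrt\delta$. Therefore
$$nH\ge\frac{\log(1/(4\delta))}{2\log4}.\tag{4}$$

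Now use sample size $n'$. The coordinate $D_j$ is the $N_j$-th or $(N_j+1)$-th order statistic of $n'+1$ uniforms. Let $W\sim\operatorname{Bin}(n'+1,x)$ be independent of $N$. Averaging over both $N$ and $D$,
$$\begin{aligned}P(D_j\ge x)&\le P(W\le N_j)\le e^{-n'(\sqrt x-\sqrt{p_j})^2}&&(x>p_j),\\ P(D_j\le x)&\le P(W\ge N_j)\le e^{1/4}e^{-n'(\sqrt x-\sqrt{p_j})^2}&&(x<p_j).\end{aligned}$$
These follow from Markov's inequality applied to $(p_j/x)^{(W-N_j)/2}$, using $1+v\le e^v$ and $\sqrt{p_jx}-x\le1/4$. Zero values of $x$ or $p_j$ follow by taking limits.

If $D\notin A$, then $\sum_j(\sqrt{D_j}-\sqrt{p_j})^2\ge2H$, so some term is at least $H/2$. Hence
$$E_p\,p^+\le4(1+e^{1/4})e^{-n'H/2}\le10e^{-n'H/2}.$$
For $n'\ge30n$, (4) gives $n'H/2\ge5.4\log(1/(4\delta))$. By Markov's inequality,
$$P_p\{p^+>\delta\}\le10(4\delta)^{5.4}/\delta\le\delta\qquad\text{for }\delta\le0.05.$$

*The two-sided test.* We have $\operatorname{Fi}^+\le p^+$, so $p^\pm\le p^+/\eta_n$. This proves (ii). In (i), $p^0_{11}p^0_{00}>p^0_{01}p^0_{10}$ because $s\ne(1,1)$. The density bound in (ii) shows that $\operatorname{Fi}^+$ is exponentially small with probability tending to one. Hence $\operatorname{Fi}^+/\eta_n\to0$ in probability, and $p^\pm$ attains the same limiting power. Reversing $t$ gives the other side. ∎

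### A.5 Estimated reference performance

**Proof of Theorem 3.** The $p$-value $p^V$ is monotone under the moves used in Step 1 of the proof of Theorem 1. So we may assume that the true distribution $p^*$ satisfies $\mu^*_0,\mu^*_1>0$ and $\mu_1^*\mu_0^*=p^*_{01}p^*_{10}$.

Define $\kappa_0,\kappa_1,\chi,U,\nu_1,\nu_2$ as there, with $\psi=1/2$ and the true $(a,b)$. Put $\nu_3=\kappa_1a/(1+\chi)$ and $\nu_4=\kappa_0b/(1+\chi)$. If the event defining $\bar p$ fails, AM–GM gives
$$\kappa_1D_{11}+\kappa_0D_{00}>U(D)+\kappa_1\tilde a+\kappa_0\tilde b\ge(1+\chi)\,U(D)^{1/(1+\chi)}(\tilde a/a)^{\nu_3}(\tilde b/b)^{\nu_4}.$$
If $a$ or $b$ is zero, omit its factor and the corresponding variable below.

By symmetry, assume $\kappa_1\ge\kappa_0$. Rejection requires $N_{00},N_{11}\ge1$, $R_0<n_0$ and $R_1<n_1$. Write $v=(j,k,l_0,l_1)=(N_{01},N_{10},R_0,R_1)$ and $M=n-j-k$. Define
$$q(v,i)=P\{X_{jk}+Y_{l_0}+Y'_{l_1}+\log\kappa(Z)\le0\},\qquad Z\sim\operatorname{Beta}(i,M-i),$$
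where $Y'$ is defined as in Lemma A5 from $(b,n_1,\nu_4)$. The shift $\epsilon=1$ gives $p^V\ge q(v,N_{11}-1)$, and $q$ is nonincreasing in $i$.

Given $v$, the variable $N_{11}-1$ is stochastically smaller than $\operatorname{Bin}(M-1,z^*)$. So the conditional rejection probability is at most
$$h(v):=\sum_iB_{M-1,i}(z^*)\,\mathbf 1\{q(v,i)\le\alpha\}.$$
Here we set $h=0$ if $M\le0$, $l_0=n_0$ or $l_1=n_1$. The function $h$ is nonincreasing in $j$ and $k$ by the earlier coupling. It is nonincreasing in $l_0$ and $l_1$ by stochastic monotonicity of the Beta laws.

Apply Lemma A3 to $h$ averaged over $(R_0,R_1)$. Then apply Lemma A5 twice, inserting $R_0$ and then $R_1$. This produces a chain with
$$P\{p^V\le\alpha\}\le\sum_md_m(0)h(v_m).$$
Since $T_m\ge M_m-1$ and $q$ is nonincreasing in $i$, we have $h(v_m)\le\sum_iB_{T_m,i}(z^*)\mathbf 1\{q(v_m,i)\le\alpha\}$. Lemma A4 bounds the sum by $\alpha$.

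For efficiency, regard $g$ as a function of $(p,a,b)$. The conditional law of
$$\sqrt n\,(D-N/n,\ \tilde a-R_0/n_0,\ \tilde b-R_1/n_1)$$
converges in probability to $\mathcal N(0,\Sigma)$, with the stated block-diagonal $\Sigma$. Shifting one observation does not affect this limit. The same $\Sigma$ is the asymptotic covariance of the maximum likelihood estimator in the joint experiment. The delta-method and Neyman–Pearson arguments of Theorem 2(i) therefore apply unchanged. ∎
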